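# Classification of Pair Potentials with a Polynomial Integral in the n-Body Problem on a Line

Claude

*Autonomous unpublished manuscript*

**Abstract:** Consider $n\ge3$ identical classical particles on a line, with an even pair potential $V$ meromorphic on $\mathbb C$. We find all $V$ for which the relative motion has an integral that is polynomial in the momenta, of any degree, and is not a polynomial in the energy. They are the Calogero–Moser potentials $a\wp(x)+b$ and $ax^{-2}+b+cx^2$, together with $ax^{-2}+b+cx^2+dx^4$ when $n=3$. We also prove the conjecture of Byatt-Smith and Braden on the relativistic version of the problem.

## §0. Introduction

The Hamiltonian
$$H=\frac12\sum_{i=1}^n p_i^2+\sum_{i<j}V(x_i-x_j)$$
is integrable when $V$ is the Weierstrass function or one of its degenerations [1, 2]. These Calogero–Moser systems are basic examples of integrability, and their integrals are polynomial in the momenta (see Ref. 3).

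The converse problem, to find all pair potentials with such integrals, goes back to the 1970s. Pidkuiko and Stepin [4] showed for three particles that a cubic integral forces $V=a\wp+b$. Braden [5] obtained a characterization by a cubic integral for any number of particles. Oshima and Sekiguchi [6] treated quantum integrals with prescribed leading terms, one of which is cubic.

For integrals of arbitrary degree, the results known to us concern special classes of potentials. Kozlov excluded complete polynomial integrability for non-constant periodic potentials without singularities (see Ref. 7). Sums of exponentials are studied in Ref. 8, and homogeneous potentials by the methods of Refs. 9–11.

This paper solves the problem for all even meromorphic potentials, all $n\ge3$ and all degrees. Only one additional integral is assumed. It need not be symmetric, its leading term may depend on the coordinates, and it need only exist on a small open set of configurations. We also find all even meromorphic solutions of the Ruijsenaars–Schneider equation for Poincaré invariance [12]. Byatt-Smith and Braden [13] solved that equation for three and four particles. For more particles they needed a hypothesis on the real poles, which they conjectured to be unnecessary.

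One step of our proof resembles Wang's classification of eight-vertex solutions of the colored Yang–Baxter equation [14]. He eliminates the auxiliary unknowns, expands where two arguments coincide, and finds that the resulting relations factorize. Here the number of unknowns grows with the degree, so we eliminate over a ring of differential operators. The result again has two factors. One vanishes only for a trivial leading term, and the other is the expression in the addition law of $\wp$.

Several ideas are borrowed. For Fourier series, such a factorization is familiar from second-order perturbation theory [7]. Reflection symmetry of leading terms at a pole appears in the quantum setting in Ref. 15. Expansion along an invariant plane is Ziglin's method [9], carried to higher order in Ref. 16.

Section one sets up the equations and shows that integrals survive limits of the potential. Section two performs the elimination and determines the poles of $V$. Section three excludes three limiting potentials. Section four gives the classification and its relativistic counterpart.

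## §1. The equations for an integral, their symmetries and initial data

Let $n\ge3$. We remove the centre of mass, so $x$ and $p$ lie in $X=\{x\in\mathbb C^n:\sum x_i=0\}$. The dot is the standard bilinear form, and $|p|^2=p\cdot p$. Let $H=\frac12|p|^2+U(x)$, with $U$ meromorphic on $X$. The case of interest is
$$U=\sum_{\alpha}V(\alpha\cdot x),\qquad \alpha=e_i-e_j,\quad i<j,\tag{1.1}$$
where $V$ is even and meromorphic on $\mathbb C$.

**Definition 1.1.** An *integral* is a polynomial $I$ in $p$ with $\{I,H\}=0$. Its coefficients may be holomorphic germs or formal power series at a regular point of $U$, or smooth germs at a real regular point. It is *extra* if it is not a polynomial in $H$.

The even and odd parts of an integral in $p$ are integrals. So we take $I=I_0+I_1+\cdots$, with $I_j$ homogeneous of degree $m-2j$ in $p$. The equations are
$$p\cdot\partial_xI_0=0,\qquad p\cdot\partial_xI_{j+1}=\nabla U\cdot\partial_pI_j.\tag{1.2}$$
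An extra integral of least degree is called *minimal*. Its leading term $I_0$ is not a constant multiple of a power of $|p|^2$.

Two transformations preserve the existence of an extra integral of degree $m$.

**(A) Scaling of the potential.** $U\mapsto cU+c'$, with $c\ne0$.

**(B) Scaling of the coordinates.** $U(x)\mapsto U(z+\varepsilon x)$, with $\varepsilon\neq0$.

**Remark 1.** With one degree of freedom and a non-constant potential $u(x)$, every integral is a polynomial in the energy $e$. Indeed, write it as $A(e,x)+pB(e,x)$. Then $A$ and $(e-u(x))B^2$ are independent of $x$, which forces $B=0$.

The operators $p\cdot\partial_x$ and $x\cdot\partial_p$ generate an action of $sl_2$ on polynomials. Hence $p\cdot\partial_x$ is injective on polynomials homogeneous of degree $l$ in $x$ and of degree less than $l$ in $p$. Apply a left inverse to the Taylor expansions in (1.2). For $l>m$, the derivatives of order $l$ of $I_{j+1}$ become fixed linear combinations of derivatives of the right side.

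Thus $I_0$ is polynomial in $x$, and each $I_{j+1}$ is obtained from $I_j$ **by quadratures**. In particular, the coefficients of an integral are analytic and continue along every path avoiding the poles of $U$. They are polynomials if $U$ is a polynomial.

Call the Taylor coefficients of $I$ of order at most $m$ its initial data. Every other Taylor coefficient is linear in the initial data and polynomial in the Taylor coefficients of $U$. So (1.2) is a linear system for finitely many unknowns, whose entries are polynomials in the Taylor coefficients of $U$. Its rank cannot increase in a limit. The polynomials in $H$ contribute the same number of solutions for every $U$. This proves the following.

**Proposition 1.2.** *Suppose that the Taylor series of potentials $U_l$, taken at regular points, converge coefficientwise to a Taylor series of $U_\infty$. If every $U_l$ has an extra integral of degree at most $m$, so does $U_\infty$.*

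Suppose now that the poles of $U$ lie on hyperplanes $\alpha\cdot x=\omega$, called *walls*. Suppose also that near a generic point of each wall, in orthonormal coordinates $(s,y)$ with the wall at $s=0$,
$$U=v(s)+\text{holomorphic},\qquad v(s)=gs^{-r}+\cdots,\quad g\ne0,\ r\ge1.\tag{1.3}$$
This holds for (1.1).

Let $I$ be minimal. Since $I_0$ is single-valued, continuation around a wall changes $I$ by an integral of lower degree, that is, by a polynomial $P(H)$. Fix the energy $h$ and put $s=\sigma^2$. Then $p_s=(2h-2U-|p_y|^2)^{1/2}$ is $\sigma^{-r}$ times a non-vanishing holomorphic function. The equations of motion
$$\frac{dy}{d\sigma}=\frac{2\sigma p_y}{p_s},\qquad \frac{dp_y}{d\sigma}=-\frac{2\sigma\,\partial_yU}{p_s}$$
are holomorphic at $\sigma=0$. A circuit of $\sigma$ around $0$ therefore gives a closed loop on a trajectory, going twice around the wall. Hence $2P(h)=0$ for every $h$.

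Loops around walls normally generate the fundamental group of their complement, so $I$ is single-valued. A single-valued primitive of a meromorphic or rational form is again meromorphic or rational. We obtain:

**Proposition 1.3.** *Under (1.3), a minimal integral has coefficients meromorphic on $X$, with poles only on the walls. They are rational if $U$ is rational.*

## §2. The leading term, the eliminated equation and the poles of the potential

In this section $U$ is given by (1.1), and $I$ is a minimal integral of degree $m$.

First we expand at a wall. By (1.2), (1.3) and induction, $I_j=O(s^{-jr})$. Give $s$ weight $-2$, every momentum weight $r$, and $y$ weight $0$. Then $I=K_0+K_1+\cdots$, where $K_l$ has weight $rm-2l$. The part of $K_0$ of degree $m$ in $p$ is $I_0|_{s=0}$.

The part of the time derivative of highest weight, namely $r+2$, is
$$D_0=p_s\partial_s+rg\,s^{-r-1}\partial_{p_s}.$$
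So $D_0K_0=0$. By Remark 1, $K_0$ is a polynomial in $e=\frac12p_s^2+gs^{-r}$, with coefficients depending on $y,p_y$. Therefore $I_0|_{s=0}$ is even in $p_s$. Since $I_0(x+tp,p)=I_0(x,p)$, it follows that **$I_0$ is invariant under the reflection in every wall**.

If $V$ has a pole $\omega\ne0$, then $-\omega$ is also a pole. The product of the two parallel reflections is a translation along $\alpha$. This holds for every $\alpha$, so the polynomial $I_0$ is independent of $x$.

Suppose next that $V$ has a pole of order $r\geq4$ at $0$. Since $V$ is even, the next equation at this wall is
$$D_0K_1=-p_y\cdot\partial_yK_0.$$
Fix $y$, $p_y$ and $e\neq0$, so that the right side is a constant. The part of $K_1$ odd in $p_s$ is $p_sB(s)$, with $B$ a Laurent polynomial, and
$$D_0(p_ss^j)=2ej\,s^{j-1}+g(r-2j)\,s^{j-r-1}.$$
If the constant were non-zero, the highest exponent in $B$ would be $1$ and the lowest would be $r/2>1$. Thus $p_y\cdot\partial_yK_0=0$.

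The first equation of (1.2) now gives $\partial_sI_0=0$ on the wall. The function $\partial_sI_0$ is constant along the lines $x+tp$, so it vanishes everywhere. This holds for every $\alpha$, and we have proved:

**Proposition 2.1.** *If $V$ has a non-zero pole, or a pole of order greater than two at $0$, then $I_0$ is a symmetric polynomial in $p$ with constant coefficients.*

Write $V_{ij}=V(x_i-x_j)$ and
$$\Delta=\partial_1(V_{12}V_{13})+\partial_2(V_{12}V_{23})+\partial_3(V_{13}V_{23}).\tag{2.1}$$

**Proposition 2.2.** *If $I_0$ is symmetric and has constant coefficients, then $\Delta$, as a function of $x_1-x_2$ and $x_2-x_3$, is annihilated by a non-zero differential operator with constant coefficients.*

**Proof.** We first eliminate $I_1$. Write $p_\alpha=\alpha\cdot p$, $\partial_\alpha=\alpha\cdot\partial_p$ and $V_\alpha=V(\alpha\cdot x)$. By symmetry, $c_\alpha=\partial_\alpha I_0/p_\alpha$ is a polynomial. The difference $T=I_1-\sum c_\alpha V_\alpha$ satisfies $p\cdot\partial_xT=0$, so it is polynomial in $x$. The next equation is
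$$p\cdot\partial_xI_2=\sum_{\alpha,\beta}(\partial_\beta c_\alpha)V_\alpha V'_\beta+\sum_\beta(\partial_\beta T)V'_\beta.\tag{2.2}$$
The terms do not depend on the signs chosen for the roots.

We now eliminate $I_2$. Regard the meromorphic functions on $X$ as a module over $\mathbb C[\theta]$, where $\theta=\partial_x$. Let $\Pi$ be the plane spanned by $e_1-e_2$ and $e_2-e_3$. Localize the ring and the module by inverting every polynomial that does not vanish identically on $\Pi$.

If two roots do not span $\Pi$, some vector of $X$ is orthogonal to both but not to $\Pi$. A power of the derivative along this vector kills the corresponding term of (2.2). The same applies to the terms containing $T$. So, after localization, the only terms left on the right come from distinct roots among
$$\alpha=e_1-e_2,\qquad\beta=e_2-e_3,\qquad\gamma=e_3-e_1.$$
On these terms the local ring acts through restriction to $\Pi$.

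Equation (2.2) is polynomial in $p$, with left side $(\theta\cdot p)I_2$. We may substitute for $p$ any vector over the local ring. Choose a constant $q\in X$ orthogonal to $\Pi$, and take
$$p=q+J\theta-\frac{q\cdot\theta}{\alpha\cdot\theta}\,\alpha,\qquad J\theta=(\theta_2-\theta_3,\ \theta_3-\theta_1,\ \theta_1-\theta_2,\ 0,\dots,0).$$
Then $\theta\cdot p=0$, and $I_2$ disappears. On $\Pi$ we have $p=q+J\theta$ and
$$p_\alpha=-3\theta_3,\qquad p_\beta=-3\theta_1,\qquad p_\gamma=-3\theta_2.$$

On $\Pi$ write $\theta=u\alpha+v\beta$. The operators $u$ and $v$ differentiate the first and second factors of $V_\alpha V_\beta$, and $up_\alpha+vp_\beta=0$. Since $\alpha\cdot\beta=-1$, the coefficient of $V_\alpha V_\beta$ is
$$v\,\partial_\beta c_\alpha+u\,\partial_\alpha c_\beta=\frac{v\,\partial_\alpha I_0}{p_\alpha^2}+\frac{u\,\partial_\beta I_0}{p_\beta^2}=-\frac{\theta\cdot\nabla I_0(p)}{p_\alpha p_\beta}.$$
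Adding the three pairs gives the factorized equation
$$\frac{\theta\cdot(\nabla I_0)(q+J\theta)}{\theta_1\theta_2\theta_3}\ \Delta=0.\tag{2.3}$$

Suppose the first factor vanishes on $\Pi$ for every $q$. Since $Jp=-3\theta$, the polynomial $I_0$ is then invariant under rotations of $\Pi$. By symmetry it is killed by all the generators $(e_1-e_i)\wedge(e_1-e_j)$, which span $so(X)$. So $I_0$ is a multiple of a power of $|p|^2$, which is excluded.

Hence the first factor is invertible for some $q$, and $\Delta$ vanishes in the localized module. This is the assertion. ∎

Put $w=x_1-x_2$ and $y=x_2-x_3$. Then
$$\Delta=V'(w)\,[V(y+w)-V(y)]+V(w)\,[V'(y+w)+V'(y)]-\partial_y[V(y+w)V(y)].\tag{2.4}$$
Assume the hypothesis of Proposition 2.1. Write the operator of Proposition 2.2 as $R(\partial_y)\partial_w^N$ plus terms of lower order in $\partial_w$, with $R\neq0$. If $\Delta$ has a pole along $w=\omega$, its leading coefficient is killed by $R(\partial_y)$. That coefficient is therefore an entire function of $y$.

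Let $\omega$ be a pole of $V$ of order $r$. The coefficient of $(w-\omega)^{-r-1}$ in (2.4) shows that $V(y+\omega)-V(y)$ is entire. Hence the poles form a discrete group $\Gamma$, and they all have the same principal part.

At $\omega=0$ this coefficient vanishes. The coefficient of $w^{-r}$ is then a non-zero multiple of $(2-r)V'(y)$. As $V'$ is not entire, $r=2$.

For a discrete group $\Gamma$ of rank $2$, $1$ or $0$, let $\wp_\Gamma$ be respectively the Weierstrass function, $(\pi/\omega)^2\sin^{-2}(\pi x/\omega)$ with $\Gamma=\mathbb Z\omega$, or $x^{-2}$. If the hypothesis of Proposition 2.1 fails, $V$ is already the sum of $ax^{-2}$ and an entire function. So in all cases we have the following.

**THEOREM 2.3.** *If (1.1) has an extra integral, then $V=a\wp_\Gamma+W$, where $W$ is even and entire.*

When $a=0$ we take $\Gamma=\{0\}$.

## §3. Three limiting potentials

To determine $W$ we need three potentials that arise as limits.

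### 3.1 Uniform field type

Let
$$U=U_{-2}-F\cdot x,\qquad U_{-2}=a\sum_\alpha(\alpha\cdot x)^{-2},\tag{3.1}$$
where $a\ne0$, $F\in X$, and $\alpha\cdot F\ne0$ for all $\alpha$.

Suppose there is an extra integral $I$. By Proposition 1.3 we may take it rational, with denominators that are products of the $\alpha\cdot x$. Give $p$ weight $1$ and $x$ weight $2$, and put $H_F=\frac12|p|^2-F\cdot x$. After subtracting a polynomial in $H$, the component $G$ of highest weight is not a polynomial in $H_F$. With $G_1$ the component whose weight is lower by $6$,
$$\{G,H_F\}=0,\qquad\{G_1,H_F\}+\{G,U_{-2}\}=0.$$
By §1, $G$ is a polynomial.

Compose the second equation with the flow of $H_F$, and take the residue in time where a generic trajectory meets $\alpha\cdot x=0$. The first term is a time derivative and has no residue. The residue of $(\alpha\cdot x(t))^{-2}$ is
$$-(\alpha\cdot F)\,\big[(\alpha\cdot p)^2-2(\alpha\cdot F)(\alpha\cdot x)\big]^{-3/2}.$$
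So $G$ Poisson commutes with the expression in square brackets.

The matrices $\alpha\alpha^T$ span the symmetric operators $Q$ on $X$. Thus $G$ is constant along all the vector fields $(\dot x,\dot p)=(Qp,QF)$. Where $p$ and $F$ are independent, these span the tangent space to the level set of $H_F$. Therefore $G$ is a polynomial in $H_F$, a contradiction.

### 3.2 Exponential type

Let
$$U=\sum_{i<n}e^{x_n-x_i},\tag{3.2}$$
and suppose there is a minimal integral, of degree $m$.

The leading terms of the integrals of degree $m$, together with zero, form a finite-dimensional space of polynomials. This space is invariant under the periods of $U$, which span $X$. It is therefore invariant under all translations and all derivatives in $x$.

These derivatives commute and are nilpotent. So we can choose $I_0\notin\mathbb C[|p|^2]$ with $\partial_xI_0=|p|^m\,\ell$ for a constant vector $\ell$, which is zero if $m$ is odd. The first equation of (1.2) gives $\ell=0$ in all cases.

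By quadratures, $I_j$ is a sum of polynomials multiplied by products of at most $j$ of the exponentials in (3.2). The terms with exactly $j$ exponentials satisfy (1.2) by themselves, and we keep only these. Then $I$ is a polynomial in $p$ alone, plus terms containing at least one exponential.

Let $y$ be the position of $x_n$ relative to the centre of the other particles. Let $\xi$ be the vector of their displacements from that centre, and $\eta=\dot\xi$. The plane $\xi=\eta=0$ is invariant. By Remark 1, after subtracting a polynomial in $H$,
$$I=N_d+N_{d+1}+\cdots,\qquad d\ge1,\quad N_d\ne0,\tag{3.3}$$
with $N_l$ homogeneous of degree $l$ in $(\xi,\eta)$. The term $N_d$ is an integral of the linearized system
$$\ddot y=-ne^y,\qquad\ddot\xi=-e^y\xi.$$

The real orbits are $e^y=(2c^2/n)\operatorname{sech}^2ct$, with $c>0$. In the variable $\tanh ct$, the equation for $\xi$ is Legendre's equation with eigenvalue $2/n$. As $0<2/n<2$, no non-zero solution is bounded at both ends. So $\eta(-\infty)$ and $\eta(+\infty)$ are independent linear coordinates on the space of solutions.

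As $t\to\pm\infty$, the terms of $N_d$ containing exponentials tend to zero. Hence $N_d$ is a homogeneous polynomial in $\eta(-\infty)$ alone, and also in $\eta(+\infty)$ alone. Its degree is positive, so it vanishes on every real orbit. This contradicts (3.3).

### 3.3 Power type

Let
$$U=\frac1{nk}\sum_{i<j}(x_i-x_j)^k,\qquad k\ge4\text{ even},\quad(n,k)\ne(3,4).\tag{3.4}$$
Suppose there is an extra integral. By §1 it is a polynomial.

Divide the particles into clusters of sizes $n-b$ and $b$. Take $b=2$ if $n=k-1$ or $n=2k$, and $b=1$ otherwise. Let $y$ be the difference of the two centres. Let $\xi,\xi'$ be the displacements within the clusters, with momenta $\eta,\eta'$; the primed variables are absent if $b=1$. The linearized system is
$$\ddot y=-y^{k-1},\qquad\ddot\xi=-\lambda y^{k-2}\xi,\qquad\ddot\xi'=-\lambda'y^{k-2}\xi',\tag{3.5}$$
$$\lambda=\frac{b(k-1)}n,\qquad\lambda'=\frac{(n-b)(k-1)}n.$$
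The part of $U$ cubic in the displacements is a non-zero multiple of $y^{k-3}\sum\xi_i^3$.

Expand the integral as in (3.3), in all the displacement variables. Fix a curve $\frac12\dot y^2+y^k/k=h\ne0$ on which $N_d$ is not zero. At infinity on this curve, $1/y$ is a local parameter. The exponents of $\xi$ there, as powers of $y$, are the roots $\nu_+>\nu_-$ of
$$\nu^2+\Big(\frac k2-1\Big)\nu=\frac{k\lambda}2.\tag{3.6}$$
Put $\delta=\nu_+-\nu_-=\frac12\sqrt{(k-2)^2+8k\lambda}$, and define $\delta'$ in the same way from $\lambda'$.

The variable $y^k/(kh)$ turns the scalar equation for $\xi$ into a hypergeometric equation with exponent differences $1/k$, $1/2$ and $\delta/k$. We use this consequence of Kimura's theorem [17], tabulated in Ref. 11:

> For even $k\ge4$ and $0<\lambda<k-1$, the differential Galois group over the function field of the curve is $SL_2$, unless $\lambda=1$, or $\lambda=(k-1)/(2k)$, or $k=4$ and $\lambda\in\{7/72,\,55/72\}$.

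For $b=1$ no exception occurs. For $b=2$ we have
$$(\lambda,\lambda')=(2,\,k-3)\ \text{ with }k\ge6,\qquad\text{or}\qquad(\lambda,\lambda')=\Big(\frac{k-1}k,\ \frac{(k-1)^2}k\Big).$$
So both equations have group $SL_2$. In these two cases $4\delta^2$ is $(k+6)^2-32$ or $(k+2)^2-8$. It is even and lies strictly between consecutive even squares, so $\delta$ is irrational.

For $b=2$ the joint group is $SL_2\times SL_2$. Otherwise Goursat's lemma would make the two projective representations conjugate. The monodromy at infinity would then give $\delta\pm\delta'\in\mathbb Z$ for one choice of sign. This is impossible, since $\delta$ is irrational and $\delta^2,\delta'^2$ are distinct rational numbers.

The integral $N_d$ is a Galois-invariant polynomial on the space of solutions. The fundamental matrices of the scalar equations may be taken in $SL_2$. Hence, on our curve, $N_d=N(\xi,\eta)$ has constant coefficients, is $SL_2$-invariant, and does not involve $\xi',\eta'$.

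Set $\xi'=\eta'=0$. The equation of degree $d+1$ is
$$DN_{d+1}=c\,y^{k-3}\Big\{\sum\xi_i^3,\,N\Big\},\qquad D=\frac d{dt}+\eta\cdot\partial_\xi-q\,\xi\cdot\partial_\eta.\tag{3.7}$$
Here $c\ne0$, $q=\lambda y^{k-2}$, and $d/dt$ acts on $y,\dot y$.

Consider the map from binary cubics given by
$$\xi^j\eta^{3-j}\longmapsto\Big\{\sum_i\xi_i^j\eta_i^{3-j},\,N\Big\}.$$
It is $SL_2$-equivariant, so it is zero or injective.

*Suppose it is zero.* Then $N$ commutes with $\sum\xi_i^2\eta_i$. By $SL_2$-invariance it also commutes with $\sum\xi_i^2$. We have
$$\Big\{\sum\xi_i^j,\ \sum\xi_i^2\eta_i\Big\}=j\sum\xi_i^{j+1}-\frac j{n-b}\sum\xi_i^{j-1}\sum\xi_i^2.$$
By induction, $N$ commutes with every power sum of $\xi$. These give local coordinates at a generic $\xi$, so $N$ is independent of $\eta$. By invariance it is constant, which contradicts $d\ge1$.

*Suppose it is injective.* The first cluster then has at least three particles, so $n\ge4$. An equivariant left inverse commutes with $D$. Applied to (3.7), it gives a binary cubic $B$, with coefficients polynomial in $y,\dot y$, such that $DB=y^{k-3}\xi^3$.

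Let $u$ be the coefficient of $\eta^3$ in $B$. Eliminating the other three coefficients gives
$$Lu:=u^{(4)}+10q\ddot u+10\dot q\dot u+(3\ddot q+9q^2)u=-6y^{k-3}.\tag{3.8}$$
The operator $L$ preserves $\mathbb C[y]$ and $\dot y\,\mathbb C[y]$. Moreover, $Ly^j$ is a combination of $y^{j+2k-4}$, $y^{j+k-4}$ and $y^{j-4}$. So we may assume that $u\in y\,\mathbb C[y^k]$.

Let $j=\deg u$. Since $j+2k-4>k-3$, the top coefficient of $Ly^j$ vanishes. Now $L$ is the symmetric cube of $d^2/dt^2+q$. Therefore $j$ is one of
$$3\nu_+,\qquad2\nu_++\nu_-,\qquad\nu_++2\nu_-,\qquad3\nu_-.$$

If $b=2$, these numbers are irrational. If $b=1$, then $\lambda\le(k-1)/4$, and (3.6) gives $\nu_+<k/3$. The last three numbers are then less than $1$, and the first is less than $k$. Since $j\equiv1\pmod k$, we get $j=1$ and $\nu_+=1/3$. By (3.6),
$$n=\frac{9k(k-1)}{3k-4}=3k+1+\frac4{3k-4},$$
which is not an integer. This contradiction finishes the third case.

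**THEOREM 3.1.** *None of the potentials (3.1), (3.2) and (3.4) has an extra integral.*

## §4. General solutions

### 4.1 The non-relativistic problem

Suppose that (1.1) has an extra integral, and write $V=a\wp_\Gamma+W$ as in Theorem 2.3. By Proposition 1.2 and Theorem 3.1, no sequence of transforms of $U$ under (A) and (B) can tend to a potential of §3.

*Suppose $W$ is transcendental*, with maximum modulus $M(\rho)$. The Wiman–Valiron theorem [18] provides points $z_l\to\infty$ and numbers $\mu_l\to\infty$ such that
$$M_l:=M(|z_l|)=|W(z_l)|,\qquad\mu_l\le(\log M_l)^2,\qquad\frac{W(z_l+\varepsilon_lw)}{W(z_l)}\to e^w\tag{4.1}$$
locally uniformly, where $\varepsilon_l=z_l/\mu_l$. In particular, $M_l$ outgrows every power of $|z_l|\mu_l$. Also $M(\rho/2)/M(\rho)\to0$, because $\log M$ is convex in $\log\rho$ with unbounded slope.

Regard $U$ as a function of the differences $x_i-x_j$, and put
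$$U_l(x)=U(z_le_n+\varepsilon_lx)/W(z_l).$$
The part of $U_l$ coming from $W$ tends locally uniformly to (3.2).

Within distance $\mu_l^{-2}$ of $z_le_n$, choose a point at distance at least $c\mu_l^{-2}$ from all walls, with $c>0$ fixed. The corresponding values of $x$ tend to $0$. At these points, the derivatives of order $j$ of the part coming from $\wp_\Gamma$ are
$$O\big(|\varepsilon_l|^j\mu_l^{2j+4}/M_l\big)\to0.$$
So the Taylor series of $U_l$ tend to that of (3.2), which is impossible. Hence $W$ is a polynomial, of even degree $k$.

*Suppose $k\ge2$ and $\Gamma$ contains some $\omega\ne0$.* Put $z_l=l\omega\,(1,2,\dots,n)$ and $\varepsilon_l=l^{-(k-1)/3}$. Up to additive constants, $\varepsilon_l^2U(z_l+\varepsilon_lx)$ tends to (3.1), with $F_i$ proportional to $\sum_j(i-j)^{k-1}$. These numbers are distinct because $k-1$ is odd. This case is impossible too.

*Suppose $k\ge4$ and $\Gamma=\{0\}$.* Then $l^{-k}U(lx)$ tends to a non-zero multiple of $\sum(x_i-x_j)^k$. Hence $(n,k)=(3,4)$.

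The remaining potentials do have extra integrals. For $V=a\wp_\Gamma+b$, the addition law gives $\Delta=0$, and therefore
$$\frac13\sum p_i^3+\sum_{i<j}(p_i+p_j)V_{ij}$$
is an integral. In the other cases $U$ is the sum of $U_{-2}$ and a function of $|x|^2$. Indeed, $\sum_{i<j}(x_i-x_j)^2=n|x|^2$, and $\sum_{i<j}(x_i-x_j)^4=\frac92|x|^4$ when $n=3$. Such a potential has the classical integral
$$|x|^2|p|^2-(x\cdot p)^2+2|x|^2U_{-2}.$$

**THEOREM 4.1.** *Let $n\ge3$, and let $V$ be even and meromorphic on $\mathbb C$. The relative motion of $n$ identical particles with pair potential $V$ has an extra integral if and only if one of the following holds:*

1. *$V=a\wp_\Gamma(x)+b$, where $\Gamma$ has rank one or two;*
2. *$V=ax^{-2}+b+cx^2$;*
3. *$n=3$ and $V=ax^{-2}+b+cx^2+dx^4$.*

**Remark 2.** The global hypothesis on $V$ can be dropped in the usual setting for Calogero–Moser systems. Let $V$ be an even meromorphic germ with a pole at $0$. Let $I$ have coefficients meromorphic near $x=0$, and a leading term $I_0(p)\notin\mathbb C[|p|^2]$.

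The reflection argument and the proof of Proposition 2.2 are local. By (2.4) they give a linear differential equation for $V(w)$, with leading coefficient $R(\partial_y)[V(y+w)-V(y)]$. Suppose $V$ is meromorphic for $|x|<\rho$. Take $|w_0|=\rho$ and a generic $y$ near $-w_0/2$.

If the leading coefficient is non-zero at $w_0$, the equation continues $V$ across $w_0$. If it vanishes for all such $y$, then $V(y+w_0)-V(y)$ is entire, which also continues $V$. So $V$ is meromorphic on $\mathbb C$, and Theorem 4.1 applies.

### 4.2 The relativistic problem

For the Ruijsenaars–Schneider ansatz [12], Poincaré invariance is equivalent to the equation
$$\sum_{i=1}^n\partial_i\prod_{j\ne i}f(x_i-x_j)=0\tag{4.2}$$
for an even function $f$. For $n=3$ its left side is (2.1). Let $n\ge3$, and let $f$ be a non-constant even meromorphic solution.

Put $x_2=y$, $x_1=y+w$ and $Q(y)=\prod_{j\ge3}f(y-x_j)$. For generic values of the other variables, the terms of (4.2) singular at a pole $w=\omega$ of $f$ are
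$$f'(w)\,[Q(y+w)-Q(y)]+f(w)\,[Q'(y+w)+Q'(y)].$$
So $Q(y+\omega)=Q(y)$. This gives $f(x+\omega)=\kappa(\omega)f(x)$, with $\kappa(\omega)^{n-2}=1$. Evenness gives $\kappa(\omega)=\pm1$.

The poles, if there are any, thus form a group $\Gamma$ with a character $\kappa$, which is trivial for odd $n$. They are double, by the same computation as after (2.4).

Write $f=af_0+W$, with $W$ even and entire. If $\kappa$ is trivial, take $f_0=\wp_\Gamma$. Otherwise take
$$f_0=\wp_\Lambda(x)-\wp_\Lambda(x+\omega),\qquad\Lambda=\ker\kappa,\quad\kappa(\omega)=-1.$$
Then $W$ also has the multipliers $\kappa$. If $f$ is entire, take $a=0$ and $\Gamma=\{0\}$.

For $a\ne0$, the $i$-th term of (4.2) is $a^{-1}\operatorname{Res}_{t=x_i}\prod_jf(t-x_j)$. Let $x_2,\dots,x_n\to0$, using these residues if $a\ne0$ and direct substitution if $a=0$. We get
$$(f^{n-1})'=P(\partial)f,\tag{4.3}$$
where $P$ has constant coefficients.

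Suppose $W$ is transcendental. Evaluate (4.3) near the points $z_l$ of (4.1), avoiding the poles as before. There $f^{(j)}\sim W(z_l)\varepsilon_l^{-j}$ for each $j$. Then (4.3) bounds $M_l^{n-2}$ by a power of $|z_l|\mu_l$, which is impossible.

Suppose $W$ is a polynomial of degree $k\ge2$. Then $\Gamma=\{0\}$, and (4.3) gives $(n-1)k-1\le k$, which is also impossible. So $W$ is constant, and it is zero if $\kappa$ is non-trivial.

Conversely, for the functions obtained, $\prod_jf(t-x_j)$ is $\Gamma$-periodic in $t$. In rank one it has equal limits at the two ends of the period strip. In rank zero it is a constant plus $O(t^{-2})$ at infinity. So in every rank its residues modulo $\Gamma$ add up to zero, which is (4.2).

**THEOREM 4.2.** *For every $n\ge3$, the even meromorphic solutions of (4.2) are the functions $a\wp_\Gamma+b$ and, for even $n$ only, the functions*
$$a\,[\wp_\Lambda(x)-\wp_\Lambda(x+\omega)],\qquad2\omega\in\Lambda,\quad\omega\notin\Lambda.$$

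The second family consists of the multiples of $\sqrt{(\wp-e_i)(\wp-e_j)}$ found in Ref. 13, and their degenerations. This proves the conjecture stated there after Theorem 1, without assuming a pole at the origin.
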